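\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\YG}{Y_{\mathcal{G}}}
\newcommand{\darrow}{\rightsquigarrow}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf A short proof of the limit law for the number\\
of spanning trees in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an integer $d\geq 3$. We give a short proof of the known formulae for the
asymptotic expectation and the asymptotic distribution of the number of spanning
trees in a random $d$-regular graph on $n$ vertices. The proof combines the
matrix-tree theorem with a crude count of non-backtracking walks. It needs
neither small subgraph conditioning, nor the second moment of the number of
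spanning trees, nor any theorem on the spectral gap.
\end{abstract}

\section{Introduction}\label{s:intro}

Throughout, the degree $d\geq 3$ is fixed and $n$ tends to infinity through
those integers for which $dn$ is even. Constants implied by $O(\cdot)$ depend
only on $d$.

The number of spanning trees of a graph is a global parameter. In a random
regular graph, however, it is asymptotically determined by the numbers of short
cycles. The purpose of this paper is to show this directly.

McKay~\cite{McKay81} found the exponential growth rate of the number of spanning
trees in a random $d$-regular graph, namely
\[
\sigma=\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}.
\]
Greenhill, Kwan and Wind~\cite{GKW} determined the asymptotic expectation for
all $d$ and the asymptotic distribution for $d=3$. Their conjectured
distribution for $d\geq 4$ was confirmed by Greenhill, Isaev and
Liang~\cite{GIL}, as part of a theorem about hypergraphs. Both papers use small
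subgraph conditioning~\cite{Janson}, and most of the work goes into two
enumerations. The first counts spanning trees according to how they meet a
family of short cycles. The second counts pairs of spanning trees, and leads
in~\cite{GKW} to a two-dimensional saddle point analysis.

There is also a spectral approach. The use of closed walks and cycles to expand
the logarithm of the number of spanning trees of a regular graph goes back to
McKay~\cite{McKay83}. Dumitriu, Johnson, Pal and Paquette~\cite{DJPP} and
Johnson~\cite{Johnson} obtained limit laws for linear eigenvalue statistics of
random regular graphs by comparing non-backtracking walks with cycles. They use
quantitative Poisson approximation and a separate bound on the second
eigenvalue. A seminar abstract~\cite{seminar}, describing forthcoming joint work
with van Handel, announces a limit law for smooth linear statistics, proved by
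extending the polynomial method, with the distribution of the number of spanning
trees as an application. We have not seen a written version of that work.

Our proof is also spectral, but it uses none of this machinery, and both of the
enumerations above disappear. It rests on two observations. First, a single
elementary estimate for closed walks of length $O(\log n)$ controls the whole
expansion of the logarithm, including its infinite tail. Second, once the limit
law is known in the pairing model, the easy first moment in that model forces
the value of the first moment for simple graphs.

\subsection{Notation and main results}\label{ss:notation}

We write $(x)_k=x(x-1)\cdots(x-k+1)$ and $\mathbb{N}=\{0,1,2,\ldots\}$. The
indicator function of a set $D$ is $\one_D$, and $\darrow$ stands for
convergence in distribution. Let $\YG$ count the spanning trees of a graph
chosen uniformly from the simple $d$-regular graphs on $\{1,\ldots,n\}$.

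The first result is~\cite[Theorem 1.1]{GKW}.

\begin{theorem}\label{thm:expectation}
For every fixed $d\geq 3$,
\[
\E\YG\sim\exp\left(\frac{6d^2-14d+7}{4(d-1)^2}\right)
\frac{(d-1)^{1/2}}{n\,(d-2)^{3/2}}\;\sigma^n.
\]
\end{theorem}

Put $q=d-1$, and for $j\geq 1$ let
\[
\lambda_j=\frac{q^j}{2j},\qquad \zeta_j=-\frac{2q^j-1}{q^{2j}}.
\]
Let $Z_1,Z_2,\ldots$ be independent Poisson variables with $\E Z_j=\lambda_j$.
The second result is~\cite[Theorem 1.2]{GKW} when $d=3$. For general $d$ it
is~\cite[Conjecture 1.3]{GKW}, first proved in~\cite{GIL}.

\begin{theorem}\label{thm:distribution}
For every fixed $d\geq 3$,
\[
\frac{\YG}{\E\YG}\;\darrow\;
\prod_{j=3}^\infty(1+\zeta_j)^{Z_j}\,e^{-\lambda_j\zeta_j}.
\]
\end{theorem}

Both proofs are completed in Section~\ref{s:limit}.

\subsection{Plan of the proof}\label{ss:plan}

We work in the pairing model. Take $n$ \emph{buckets}, each holding $d$
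\emph{prevertices}, and let $P$ be a uniformly random partition of the $dn$
prevertices into pairs. Regarding buckets as vertices and pairs as edges gives
a $d$-regular multigraph $G(P)$. The probability that $P$ contains $k$ given
disjoint pairs is
\[
p_k=\frac{1}{(dn-1)(dn-3)\cdots(dn-2k+1)}.
\]
Let $Y$ and $X_j$ count the spanning trees and the $j$-cycles of $G(P)$, where
1-cycles are loops and 2-cycles are pairs of parallel edges. Every simple
$d$-regular graph arises from $(d!)^n$ pairings. Hence $\YG$ is distributed as
$Y$ conditioned on $X_1=X_2=0$.

Besides textbook analysis and probability, we use three classical facts.
\begin{itemize}
\item \emph{Pr\"ufer codes} (see~\cite{Moon}). For $n\geq2$ there is a bijection
from the trees on $\{1,\ldots,n\}$ to $\{1,\ldots,n\}^{n-2}$ under which a
vertex of degree $\delta$ occurs $\delta-1$ times.
\item \emph{The matrix-tree theorem} (see~\cite{Moon}). If a $d$-regular
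multigraph has adjacency eigenvalues $d=\theta_1\geq\cdots\geq\theta_n$, where
each loop adds 2 to a diagonal entry, then it has
$n^{-1}\prod_{i=2}^n(d-\theta_i)$ spanning trees.
\item \emph{Short cycles} (Bollob\'as~\cite{Bollobas}). For each fixed $m$,
\begin{equation}\label{eq:poisson}
(X_1,\ldots,X_m)\darrow(Z_1,\ldots,Z_m).
\end{equation}
\end{itemize}

Define
\[
U=\frac{(d-2)\,n\,Y}{\sigma^n},\qquad a=\sqrt{\frac{d-1}{d-2}}.
\]
Section~\ref{s:EY} shows that $\E U\to a$. Section~\ref{s:det} expresses
$\log U$ in terms of closed non-backtracking walks, and Section~\ref{s:cycles}
compares these walks with cycles. The outcome, in Section~\ref{s:limit}, is that
each $j$-cycle multiplies $U$ by $(1-q^{-j})^2$, which is exactly $1+\zeta_j$.

\section{Expected number of spanning trees in a pairing}\label{s:EY}

This first moment was found in~\cite[Section 2]{GKW}. Here is a quick derivation.

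\begin{lemma}\label{lem:EU}
We have $\E U\to a$.
\end{lemma}

\begin{proof}
A tree on $\{1,\ldots,n\}$ with degrees $\delta_1,\ldots,\delta_n$ can be
realised as a set of disjoint pairs in
$\prod_i(d)_{\delta_i}=d^n\prod_i(q)_{\delta_i-1}$ ways. The product
$\prod_i(q)_{\delta_i-1}$ counts the $q$-colourings of the entries of its
Pr\"ufer code in which equal entries get different colours. A code coloured in
this way is just a sequence of $n-2$ distinct elements of
$\{1,\ldots,n\}\times\{1,\ldots,q\}$. Therefore $\E Y=d^n(qn)_{n-2}\,p_{n-1}$.

Put $r=(d-2)n$, so that $qn=r/2+dn/2$. Stirling's formula gives
$(h-1)!!\sim\sqrt2\,(h/e)^{h/2}$ for even $h$, and so
\[
\E Y=\frac{d^n}{r+2}\,\frac{(qn)!}{r!}\,\frac{(r-1)!!}{(dn-1)!!}
\sim\frac{d^n}{r}\sqrt{\frac{qn}{r}}\,\frac{(qn)^{qn}}{r^{r/2}(dn)^{dn/2}}
=\frac{a\,\sigma^n}{r}.\qedhere
\]
\end{proof}

\section{Spanning trees and closed walks}\label{s:det}

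All our walks are non-backtracking. To be precise, call two prevertices
\emph{siblings} if they are distinct and lie in the same bucket. A \emph{walk}
of length $k$ is a sequence $(x_1,y_1,\ldots,x_k,y_k)$ of prevertices such that
$\{x_i,y_i\}\in P$ for all $i$, and $y_i,x_{i+1}$ are siblings for $i<k$. It is
\emph{closed} if $y_k,x_1$ are also siblings. Let $N_k$ be the number of closed
walks of length $k$, and put
\[
s_k=\frac{N_k}{q^k}-1.
\]
The next lemma holds for every pairing.

\begin{lemma}\label{lem:log}
Let $K$ be a positive even integer and let $\varepsilon=|s_K|+2dn\,q^{-K/2}$.
If $\varepsilon\leq 1/2$ then $U>0$ and
\[
\biggl|\,\log U+\sum_{k=1}^K\frac{s_k}{k}\,\biggr|\leq 2\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $J$ be the $dn\times dn$ permutation matrix which swaps the two members of
each pair, and let $S$ be the $dn\times n$ incidence matrix of prevertices and
buckets. Then $S^TS=dI$, and $A=S^TJS$ is the adjacency matrix of $G(P)$. The
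$(x,x')$ entry of $B=J(SS^T-I)$ indicates whether $x'$ is a sibling of the
partner of $x$, so $\tr B^k=N_k$.

We first recall the Ihara--Bass formula~\cite{Bass,Ihara}, with a standard
proof. Write $I-uB=(I+uJ)-uJSS^T$. We have $\det(I+uJ)=(1-u^2)^{dn/2}$ and
$(I+uJ)^{-1}J=(J-uI)/(1-u^2)$. The identity $\det(I-LM)=\det(I-ML)$ now gives
\begin{align*}
\det(I-uB)&=(1-u^2)^{dn/2}\det\left(I-\frac{u\,(A-duI)}{1-u^2}\right)\\
&=(1-u^2)^{(d-2)n/2}\prod_{i=1}^n(1-\theta_iu+qu^2),
\end{align*}
where $d=\theta_1\geq\cdots\geq\theta_n$ are the eigenvalues of $A$.

The factor with $i=1$ is $(1-u)(1-qu)$. So we may list the eigenvalues of $B/q$
as $1,z_1,\ldots,z_{dn-1}$, and then $s_k=\sum_i z_i^k$. Cancel the factor
$1-qu$, set $u=1/q$, and apply the matrix-tree theorem. Since $q^2-1=d^2-2d$,
the result is
\begin{equation}\label{eq:product}
\prod_{i}(1-z_i)=(1-q^{-2})^{(d-2)n/2}\cdot\frac{d-2}{q}\cdot\frac{nY}{q^{n-1}}=U.
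\end{equation}

The non-real eigenvalues of $B$ come from the real quadratics
$1-\theta_iu+qu^2$, so they form conjugate pairs with product $q$. Thus each
$z_i$ is real or has modulus $q^{-1/2}$. As $K$ is even, in both cases
$|z_i|^K\leq\operatorname{Re}(z_i^K)+2q^{-K/2}$, and hence
\[
\sum_i|z_i|^K\leq\varepsilon\leq 1/2.
\]
In particular every $|z_i|$ is less than 1, and (\ref{eq:product}) gives
$U=\exp(-\sum_{k\geq1}s_k/k)>0$. Finally, $\rho=|z_i|$ satisfies
$K(1-\rho)\geq 1-\rho^K\geq 1/2$, so
\[
\sum_{k>K}\frac{\rho^k}{k}\leq\frac{\rho^K}{K(1-\rho)}\leq 2\rho^K.
\]
Summing over $i$ shows that $\sum_{k>K}|s_k|/k\leq2\varepsilon$.
\end{proof}

\section{Closed walks and short cycles}\label{s:cycles}

Call a walk \emph{tangled} if the subgraph which it traverses has more edges
than vertices. Let $T_k$ be the number of tangled walks of length $k$, closed or
not.

The subgraph traversed by a closed walk is connected and has minimum degree at
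least 2. If the walk is not tangled then this subgraph is a cycle. A $j$-cycle
carries $2j$ closed walks of length $k$ if $j\mid k$, and none otherwise. Hence
\begin{equation}\label{eq:walks-cycles}
0\leq N_k-\sum_{j\mid k}2jX_j\leq T_k.
\end{equation}
This is the comparison used in~\cite{DJPP,Johnson}. We bound $T_k$ by the
exposure argument of Broder and Shamir~\cite{BS}.

\begin{lemma}\label{lem:tangled}
For $1\leq k\leq n/2$ we have $\E T_k=O(k^4q^k/n)$.
\end{lemma}

\begin{proof}
Order the prevertices in each bucket. A walk is then specified by $x_1$ and a
word in $\{1,\ldots,q\}^{k-1}$, whose $i$th letter says which sibling of $y_i$
is $x_{i+1}$. Fix one of these $dn\,q^{k-1}$ specifications and follow the walk,
revealing the partner of $x_i$ whenever it is not already known.

Call step $i$ a \emph{coincidence} if it reveals a new pair and $y_i$ lies in
the bucket of one of $x_1,\ldots,x_i$. Given the earlier steps, this has
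probability at most $dk/(dn-2k)\leq 2k/n$. We start with one vertex and no
edges, and each new edge brings a new vertex except at a coincidence. So a
tangled walk has at least two coincidences, an event of probability at most
$\binom k2(2k/n)^2$. Now sum over the specifications.
\end{proof}

The same bound also controls the variance of the cycle counts, and this gives
our main estimate.

\begin{lemma}\label{lem:sk}
For large $n$ and $1\leq k\leq\sqrt n$ we have $\E X_k=O(\lambda_k)$ and
\[
\E|s_k|=O\bigl(k\,q^{-k/2}+k^3n^{-1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Choosing $k$ distinct buckets in order, and an ordered pair of siblings in each,
describes every possible $k$-cycle $2k$ times. Thus
\[
\E X_k=\frac{(n)_k\,(dq)^k\,p_k}{2k}=\lambda_k\bigl(1+O(k^2/n)\bigr).
\]
Likewise, the expected number of ordered pairs of vertex-disjoint $k$-cycles is
\[
\frac{(n)_{2k}\,(dq)^{2k}\,p_{2k}}{(2k)^2}=\lambda_k^2\bigl(1+O(k^2/n)\bigr).
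\]
Now let $C,C'$ be distinct $k$-cycles with a common vertex. Following $C'$ from
that vertex, we reach an edge which is not in $C$ but starts at a vertex $v$ of
$C$. Go once around $C$ from $v$, and then once around $C'$ beginning with this
edge. This is a tangled walk of length $2k$, and it determines $(C,C')$. So there
are at most $T_{2k}$ such ordered pairs, and
\[
\E X_k^2\leq\E X_k+\lambda_k^2\bigl(1+O(k^2/n)\bigr)+\E T_{2k}.
\]
By Lemma~\ref{lem:tangled}, it follows that
$\E(X_k-\lambda_k)^2=O(q^k+k^4q^{2k}/n)$. The Cauchy--Schwarz inequality then
gives
\[
\E\bigl|2kX_k-q^k\bigr|=O\bigl(k\,q^{k/2}+k^3q^kn^{-1/2}\bigr).
\]
Proper divisors of $k$ are at most $k/2$, so (\ref{eq:walks-cycles}) gives
\[
\E|N_k-2kX_k|\leq\sum_{j\leq k/2}2j\,\E X_j+\E T_k=O\bigl(q^{k/2}+k^4q^k/n\bigr).
\]
Add the last two estimates, divide by $q^k$, and use $k\leq\sqrt n$.
\end{proof}

\section{The asymptotic distribution}\label{s:limit}

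We first describe the limit. The variables
$\xi_j=(1+\zeta_j)^{Z_j}e^{-\lambda_j\zeta_j}$ are independent, with
$\E\xi_j=1$ and $\E\xi_j^2=\exp(\lambda_j\zeta_j^2)\leq\exp(2q^{-j})$. Their
partial products therefore form martingales which are bounded in $L^2$. So
\[
W=\prod_{j=1}^\infty\xi_j\qquad\text{and}\qquad W'=\prod_{j=3}^\infty\xi_j
\]
converge almost surely and in $L^2$, and $\E W=\E W'=1$. Define
\[
U_m=\prod_{j=1}^m(1-q^{-j})^{2X_j}e^{1/j},\qquad
V_m=\prod_{j=1}^m(1-q^{-j})^{2Z_j}e^{1/j}.
\]
Since
\begin{equation}\label{eq:constants}
1+\zeta_j=(1-q^{-j})^2,\qquad
-\lambda_j\zeta_j=\frac1j-\frac{1}{2jq^j},\qquad
\sum_{j=1}^\infty\frac1{2jq^j}=\log a,
\end{equation}
we have $V_m\to aW$ almost surely as $m\to\infty$.

The next lemma says that $U\darrow aW$, jointly with $(X_1,X_2)\darrow(Z_1,Z_2)$.

\begin{lemma}\label{lem:joint}
Let $f:[0,\infty)\to\mathbb{R}$ be continuous with compact support, and let
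$D\subseteq\mathbb{N}^2$. Then
\[
\E\bigl[f(U)\,\one_D(X_1,X_2)\bigr]\to\E\bigl[f(aW)\,\one_D(Z_1,Z_2)\bigr].
\]
\end{lemma}

\begin{proof}
Fix $m\geq2$, let $K=2\lceil2\log_q n\rceil$, and take $n$ large enough that
$m\leq K\leq\sqrt n$. Define $\varepsilon$ as in Lemma~\ref{lem:log}. Since
$q^{-K/2}\leq n^{-2}$, Lemma~\ref{lem:sk} shows that $\E\varepsilon\to0$.

Expanding each $\log(1-q^{-j})$ as a power series gives
\[
-\log U_m=\sum_{k=1}^\infty\frac1{kq^k}\sum_{j\mid k,\ j\leq m}2jX_j
\;-\;\sum_{k=1}^m\frac1k.
\]
We compare this with $\sum_{k\leq K}s_k/k$. For $k\leq m$ we use
(\ref{eq:walks-cycles}). For $k>m$, every $j$ in the inner sum is at most $k/2$.
Hence $|\log U_m+\sum_{k\leq K}s_k/k|\leq R$, where
\[
R=\sum_{k\leq m}\frac{T_k}{kq^k}+\sum_{m<k\leq K}\frac{|s_k|}{k}
+\sum_{k>m}\frac1{kq^k}\sum_{j\leq\min\{m,\,k/2\}}2jX_j.
\]
By Lemmas~\ref{lem:tangled} and~\ref{lem:sk}, the three sums have expectations
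$O(K^4/n)$, $O(q^{-m/2}+K^3n^{-1/2})$ and $O(q^{-m/2})$, respectively. Thus
$\E(2\varepsilon+R)=O(q^{-m/2})+o(1)$.

Fix $\eta\in(0,1)$. By Markov's inequality, $2\varepsilon+R\leq\eta$ except with
probability $O(q^{-m/2}/\eta)+o(1)$. When this holds, Lemma~\ref{lem:log} shows
that $U>0$ and $|\log U-\log U_m|\leq\eta$. The function $x\mapsto f(e^x)$ is
bounded and uniformly continuous on $\mathbb{R}$, and $\eta$ is arbitrary, so
\[
\lim_{m\to\infty}\,\limsup_{n\to\infty}\,\E|f(U)-f(U_m)|=0.
\]
For each fixed $m$, (\ref{eq:poisson}) gives
\[
\E\bigl[f(U_m)\,\one_D(X_1,X_2)\bigr]\to\E\bigl[f(V_m)\,\one_D(Z_1,Z_2)\bigr].
\]
Letting $m\to\infty$ and using bounded convergence on the right proves the lemma.
\end{proof}

It remains to pass from pairings to simple graphs.

\begin{proof}[Proof of Theorem~\ref{thm:expectation}]
Apply Lemma~\ref{lem:joint} to nonnegative functions $f$ which increase to the
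identity function. By monotone convergence, for every $D\subseteq\mathbb{N}^2$,
\[
\liminf_{n\to\infty}\,\E\bigl[U\,\one_D(X_1,X_2)\bigr]
\geq\E\bigl[aW\,\one_D(Z_1,Z_2)\bigr].
\]
By Lemma~\ref{lem:EU} we have $\E U\to a=\E[aW]$. So the same inequality for the
complement of $D$ gives the matching upper bound on the limit superior, and
\[
\E\bigl[U\,\one_D(X_1,X_2)\bigr]\to\E\bigl[aW\,\one_D(Z_1,Z_2)\bigr].
\]
Take $D=\{(0,0)\}$. On the event $Z_1=Z_2=0$ we have $aW=bW'$, where by
(\ref{eq:constants})
\[
b=a\,e^{-\lambda_1\zeta_1-\lambda_2\zeta_2}
=a\exp\left(\frac32-\frac1{2q}-\frac1{4q^2}\right)
=a\exp\left(\frac{6d^2-14d+7}{4(d-1)^2}\right).
\]
Now $W'$ has mean 1 and is independent of $(Z_1,Z_2)$, while
$\Pr(X_1=X_2=0)\to\Pr(Z_1=Z_2=0)>0$. Therefore
\begin{equation}\label{eq:mean}
\frac{(d-2)\,n\,\E\YG}{\sigma^n}=\E[U\mid X_1=X_2=0]\to b,
\end{equation}
which is the required formula.
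\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distribution}]
Lemma~\ref{lem:joint} with $D=\{(0,0)\}$ shows that
$\E[f(U)\mid X_1=X_2=0]\to\E f(bW')$ for every continuous $f$ with compact
support. That is,
\[
\frac{(d-2)\,n\,\YG}{\sigma^n}\darrow bW'.
\]
Dividing by (\ref{eq:mean}) gives $\YG/\E\YG\darrow W'$.
\end{proof}

\end{document}
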